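\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\andspace}{\quad\text{and}\quad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Exchange crossed products by free groups]{Exchange crossed products by free groups are separative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebraic crossed product of a totally disconnected, locally compact space by an action, or a semi-saturated partial action, of a free group is separative whenever it is an exchange ring. The coefficient field may be any field of transcendence degree at least two over its prime field, such as $\mathbb{R}$ or $\mathbb{C}$. Over these fields, this settles a question of Lolk on quotients of tame separated graph algebras in the negative.
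\end{abstract}

\maketitle

\section*{Introduction}

A family of homeomorphisms between open subsets of a totally disconnected, locally compact space $\Omega$ generates a partial action of a free group $\F$, and with it a crossed product $C_K(\Omega)\rtimes\F$ over any field $K$. These algebras include the crossed products of all Cantor actions of free groups, as well as the abelianised Leavitt path algebras $L_K^{\textup{ab}}(E,C)$ of separated graphs \cite{AE,Lolk} and their quotients by induced ideals \cite{AL}. Their non-stable $K$-theory is the type semigroup of the action, and it is as general as it could be: by a theorem of Wehrung \cite[Section 4.8]{Wehrung}, every countable conical refinement monoid with an order-unit occurs.
\medskip

The Separativity Problem \cite{AGOP} asks whether the monoid $\V(R)$ of an exchange ring $R$ must satisfy
$$2a=a+b=2b\ \Rightarrow\ a=b;$$
see \cite{ABCPV} for a recent account. The known criteria for separativity mostly assume something further about the monoid, such as a comparability condition \cite{Pardo} or prime generation \cite{Brookfield}, and crossed products by free groups are subject to no such constraint. They are therefore natural candidates for a counterexample. Lolk \cite{Lolk} ruled out the algebras $L_K^{\textup{ab}}(E,C)$ themselves. He showed that the exchange property forces them to be direct limits of classical Leavitt path algebras, which are separative by \cite{AMP}. This argument does not reach the quotients $C_K(\Omega)\rtimes\F$ given by closed invariant subspaces $\Omega\subset\Omega(E,C)$ of infinite type. Lolk closes his paper by asking whether $\Omega$ can be chosen so that the monoid is non-separative, while the algebraic and the reduced crossed product are both exchange rings.
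\medskip

We show that this cannot be done over $\mathbb{C}$, and that the obstruction is present for all actions of free groups. Our main result is Theorem~\ref{thm:Main}: \textit{if $K$ has transcendence degree at least two over its prime field, and $C_K(\Omega)\rtimes\F$ is an exchange ring, then it is separative.} We assume no minimality, freeness, amenability or finiteness of the action. The theorem cannot be explained by degeneracy to graph algebras, since we also exhibit exchange crossed products that are not limits of exchange Leavitt path algebras. We do not treat fields that are algebraic over their prime field, nor real rank zero of the reduced crossed product on its own.
\medskip

The proof applies the exchange property to the pair $f$, $t-f$, where $t$ is a transcendental scalar, and then expands the resulting identities at $t=0$ and at $t=\infty$. This produces a single projective module which absorbs the difference between the approximate kernels and cokernels of $f$, however good the approximation is. The involution of the crossed product then lets us place this module where it is needed for cancellation. Varying a scalar over a large field is an old device, going back to Amitsur \cite{Amitsur} and used for stable rank by Goodearl and Menal \cite{GM}. We also rely on Bergman's universal constructions \cite{Bergman} and on an argument in the style of Seshadri \cite{Seshadri}.

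Section~\ref{sect:Limits} isolates the three properties of crossed products that we need, and Section~\ref{sect:Examples} provides the examples. Section~\ref{sect:Pivots} contains some linear algebra over rings, which we apply in Section~\ref{sect:Main} to prove the main theorem.

\section{Preliminary definitions}

We begin by fixing our conventions for projective modules and partial actions.

\begin{definition}
For a ring $R$, we let $\V(R)$ denote the monoid of equivalence classes of idempotent matrices over $R$. If $R$ is unital, this is the monoid of isomorphism classes of finitely generated projective right modules. An idempotent $p\in M_n(R)$ then corresponds to $pR^n$, and matrices act from the left. We write $a\le b$ in $\V(R)$ if $a+c=b$ for some $c$. For an idempotent $p\in R$, the inclusion $pRp\subset R$ identifies $\V(pRp)$ with $\{a\mid a\le n[p]\text{ for some }n\}$.

A unital ring $R$ is an \textit{exchange ring} if for every $x\in R$ there is an idempotent $e\in xR$ with $1-e\in(1-x)R$. A ring with local units is an exchange ring if and only if all its corners $pRp$ are \cite{Ara}.
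\end{definition}

Let $P$ be a finitely generated projective module over a unital exchange ring $R$. By \cite{Warfield,Nicholson}, $\End(P)$ is an exchange ring and $P$ has the \textit{finite exchange property}: whenever $P$ is a direct summand of a module $W=W_1\oplus W_2$, there are direct summands $W_i'\subset W_i$ with $W=P\oplus W_1'\oplus W_2'$. In particular, $\V(R)$ is a refinement monoid \cite[Corollary 1.3]{AGOP}. We will use the following criterion from \cite[Lemma 2.1]{AGOP}.

\begin{lemma}\label{lem:Criterion}
A refinement monoid is separative if $a+2c=b+2c$ always implies $a+c=b+c$.
\end{lemma}

\begin{proof}
The assumption allows us to cancel $c$ from $a+c=b+c$ whenever $c\le a$ and $c\le b$. If $2a=a+b=2b$, then refinement gives $a=c_1+c_2$ with $c_i\le a,b$. Now cancel $c_2$ and then $c_1$ from $a+c_1+c_2=b+c_1+c_2$.
\end{proof}

\begin{definition}
Throughout, $\Omega$ is a totally disconnected, locally compact Hausdorff space, and $\F$ is a free group with a fixed basis. Suppose that for each basis element $e$ we are given a homeomorphism $\theta_e\colon\Omega_{e^{-1}}\to\Omega_e$ between open subsets of $\Omega$. Composing these maps and their inverses along a reduced word $\alpha$, on the largest possible domain, defines $\theta_\alpha\colon\Omega_{\alpha^{-1}}\to\Omega_\alpha$. The partial actions $\theta$ obtained in this way are called \textit{semi-saturated} \cite{Exel}. Every global action is of this kind. So is the partial action on $\Omega(E,C)$ associated with a finitely separated graph \cite{AE,Lolk}, and so is its restriction to any closed invariant subspace.

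For a field $K$, let $C_K(\cdot)$ denote the locally constant, compactly supported $K$-valued functions, and set
$$A_K:=C_K(\Omega)\rtimes\F=\bigoplus_{\alpha\in\F}C_K(\Omega_\alpha)\delta_\alpha .$$
Note that $A_K=A_k\otimes_kK$ for any subfield $k\subset K$. The algebra $A_K$ carries a $K$-\textit{linear} involution $\top$, given by
$$(1_{\theta_\alpha(U)}\delta_\alpha)^\top=1_U\delta_{\alpha^{-1}}$$
for compact open $U\subset\Omega_{\alpha^{-1}}$. We extend it to matrices by transposition.
\end{definition}

\begin{definition}
The \textit{type semigroup} $S(\theta)$ is the abelian monoid generated by symbols $[U]$ for the compact open sets $U\subset\Omega$, with relations
$$[\emptyset]=0,\qquad [U\sqcup U']=[U]+[U'],\qquad [\theta_e(U)]=[U]\ \text{ for }U\subset\Omega_{e^{-1}}.$$
\end{definition}

As usual, $\sum_i[U_i]=\sum_j[W_j]$ holds in $S(\theta)$ if and only if the two families are \textit{equidecomposable}. This means that there are compact open sets $U_{ij\alpha}\subset\Omega_{\alpha^{-1}}$, almost all empty, with
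\begin{equation}\label{eq:Equi}
U_i=\bigsqcup_{j,\alpha}U_{ij\alpha}\andspace W_j=\bigsqcup_{i,\alpha}\theta_\alpha(U_{ij\alpha}).
\end{equation}

\section{Crossed products as limits of separated graph algebras}\label{sect:Limits}

In this section, we record the structure of $A_K$ that enters the main proof. The approximation below is essentially that of Ara and Exel \cite{AE} and Ara and Lolk \cite{AL}; we include it because we allow more general actions.

\begin{definition}
A unital ring is \textit{weakly semihereditary} if the following holds. Whenever $\psi\colon P'\to P$ and $\varphi\colon P\to P''$ are maps of finitely generated projective modules with $\varphi\psi=0$, there is an idempotent $e\in\End(P)$ with $\varphi e=0$ and $e\psi=\psi$.
\end{definition}

A right hereditary ring has this property: $\im\varphi$ is projective, so we may let $e$ project onto $\ker\varphi$.

\begin{definition}\label{def:Admissible}
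Let $R$ be a unital algebra over a field $k$ with a $k$-linear involution $\top$, and write $R_L:=R\otimes_kL$ for a field extension $L$ of $k$. We call $R$ \textit{admissible} if the following conditions hold.
\begin{enumerate}
\item[(H1)] $R_L$ is weakly semihereditary for every $L$.
\item[(H2)] The map $\V(R)\to\V(R_L)$ is an isomorphism for every $L$.
\item[(H3)] There is a set $\mathcal{D}$ of idempotent matrices $p=p^\top$ over $R$ which is closed under direct sums and represents every class in $\V(R)$. Whenever $p,q\in\mathcal{D}$ are equivalent, there is a matrix $u=qup$ over $R$ with $u^\top u=p$ and $uu^\top=q$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:Admissible}
Let $\theta$ be semi-saturated, and let $k$ be any field. Then $[U]\mapsto[1_U]$ defines an isomorphism $S(\theta)\to\V(A_k)$, and $1_UA_k1_U$ is admissible for every compact open $U\subset\Omega$.
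\end{proposition}

\begin{proof}
For a basis element $e$ and a compact open set $W\subset\Omega_{e^{-1}}$, put $u_{e,W}:=1_{\theta_e(W)}\delta_e$. The algebra $A_k$ is generated by $C_k(\Omega)$ and the elements $u_{e,W}$ and $u_{e,W}^\top$. These elements satisfy the following relations:
\begin{itemize}
\item $u_{e,W}\in1_{\theta_e(W)}A_k1_W$ and $u_{e,W}^\top\in1_WA_k1_{\theta_e(W)}$,
\item $u_{e,W}^\top u_{e,W}=1_W$ and $u_{e,W}u_{e,W}^\top=1_{\theta_e(W)}$,
\item $u_{e,W}$ and $u_{e,W}^\top$ are additive in $W$ under disjoint unions.
\end{itemize}
They are defining relations. Indeed, they reduce any monomial to one that depends only on a reduced word $\alpha$ and, additively, on a compact open set $W\subset\Omega_{\alpha^{-1}}$. This monomial is $1_{\theta_\alpha(W)}\delta_\alpha$ in $A_k$, so no further linear relations hold.

Now consider a finite family $\mathcal{P}$ of disjoint non-empty compact open sets. Suppose that for finitely many $e$ we also have a finite family $\mathcal{W}_e$ of disjoint non-empty compact open subsets of $\Omega_{e^{-1}}$, such that $W$ and $\theta_e(W)$ are unions of members of $\mathcal{P}$ for all $W\in\mathcal{W}_e$. Let $B$ be the algebra obtained from $\bigoplus_{U\in\mathcal{P}}k1_U$ by adjoining a universal isomorphism $u_{e,W}$ between the projective modules given by $1_W$ and $1_{\theta_e(W)}$, for every $e$ and $W\in\mathcal{W}_e$. This is a full corner of the Leavitt path algebra of a finite bipartite separated graph. By Bergman's theorems \cite{Bergman} (see also \cite[Sections 3 and 4]{AG}), $B$ is hereditary, and $\V(B)$ is the abelian monoid generated by the $[1_U]$, $U\in\mathcal{P}$, with the relations $[1_W]=[1_{\theta_e(W)}]$.

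These data are directed under refinement and enlargement, and the presentation above shows that $A_k=\varinjlim B$. Hence $\V(A_k)=\varinjlim\V(B)=S(\theta)$.

Put $R:=1_UA_k1_U$, so that $R_L=1_UA_L1_U$. A relation $\varphi\psi=0$ between matrices over $R_L$ already holds at some hereditary stage of the limit for $A_L$, and this gives (H1). Moreover,
$$\V(R_L)=\{a\in S(\theta)\mid a\le n[U]\text{ for some }n\}$$
for every $L$, which gives (H2). By \eqref{eq:Equi}, each such $a$ is a sum of classes of compact open subsets of $U$. We may therefore let $\mathcal{D}$ consist of the matrices $\textup{diag}(1_{U_1},\ldots,1_{U_n})$ with $U_i\subset U$. An equidecomposition \eqref{eq:Equi} provides the matrix $u$ of (H3), with entries $u_{ji}=\sum_\alpha1_{\theta_\alpha(U_{ij\alpha})}\delta_\alpha$.
\end{proof}

\section{Exchange crossed products without degeneracy}\label{sect:Examples}

In this short section, we show that the exchange property occurs well beyond the setting of graph algebras. The results are not needed for the main theorem.

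We assume here that $\F$ is finitely generated, that $\Omega$ and all the $\Omega_e$ are compact, and that $\theta$ is free. Every orbit is then a tree, and we give it the path metric. For $r\ge1$, the $r$\textit{-components} of a subset of $\Omega$ are the classes of the equivalence relation generated by being at distance at most $r$ within that subset. Following \cite{GWY}, $\theta$ has \textit{dynamic asymptotic dimension at most one} if for every $r$ there is a clopen partition $\Omega=\Omega^0\sqcup\Omega^1$ such that the $r$-components of $\Omega^0$ and $\Omega^1$ have uniformly bounded diameter.

\begin{proposition}\label{prop:DAD}
If $\theta$ has dynamic asymptotic dimension at most one, then $A_K$ is an exchange ring for every field $K$.
\end{proposition}

\begin{proof}
Consider the vector space with basis $(\varepsilon_x)_{x\in\Omega}$, and write $K^J$ for the span of the $\varepsilon_x$ with $x\in J$. By freeness, $A_K$ is the algebra of operators of the form
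$$\varepsilon_x\mapsto\sum_{|\alpha|\le r}\varphi_\alpha(x)\varepsilon_{\theta_\alpha(x)}$$
with $r<\infty$ and $\varphi_\alpha\in C_K(\Omega_{\alpha^{-1}})$. Let $f$ be such an operator, and put $g:=1-f$. We call $f\varepsilon_x$ and $g\varepsilon_x$ the \textit{columns} at $x$; their sum is $\varepsilon_x$. Choose a partition as above for $2r$, and refer to the $2r$-components simply as components. We will select a basis of $K^\Omega$ among the columns.

For a component $J$ of $\Omega^0$, let $H_J$ be the span of the columns at the points of $J$, and select a basis of $H_J$ among them. The spaces $H_J$ have disjoint supports, and $K^J\subset H_J$. Since the support of a column meets at most one component of $\Omega^1$, we have
$$\bigoplus_JH_J=K^{\Omega^0}\oplus\bigoplus_{J'}H'_{J'},$$
where $J'$ runs through the components of $\Omega^1$ and $H'_{J'}\subset K^{J'}$. The columns at the points of $J'$ lie in $K^{J'}\oplus K^{\Omega^0}$, and their projections span $K^{J'}$. Select among them a family that projects to a basis of $K^{J'}/H'_{J'}$.

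Altogether we have selected a basis of $K^\Omega$, and every $\varepsilon_x$ is a combination of selected columns at a uniformly bounded distance from $x$. The selections can be made locally constant. To see this, fix an ordered clopen partition of $\Omega$ that separates the points of each component, and select greedily in that order. The expansions of the $\varepsilon_x$ in our basis then have the form $\varepsilon_x=fh\varepsilon_x+gh'\varepsilon_x$ with $h,h'\in A_K$. Here $fh$ is the projection onto the span of the selected columns of $f$ along those of $g$. It is thus an idempotent in $fA_K$ with $1-fh\in(1-f)A_K$.
\end{proof}

\begin{corollary}
For an action of $\mathbb{Z}$ on a compact space $\Omega$ as above, $C_K(\Omega)\rtimes\mathbb{Z}$ is an exchange ring if and only if the action is free.
\end{corollary}

\begin{proof}
A periodic orbit gives a quotient $M_n(K[x,x^{-1}])$, which is not an exchange ring. If the action is free, then clopen Rokhlin towers cut every orbit into long intervals of bounded length. Splitting each interval into two long halves gives the required partition.
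\end{proof}

For an infinite minimal subshift, this algebra is simple, stably finite and not locally finite-dimensional. An exchange Leavitt path algebra of a finite graph satisfies Condition (K) \cite{APS}, so its stably finite images are finite-dimensional. Hence the crossed product is not a direct limit of such algebras.

\section{Pivots}\label{sect:Pivots}

In this section, we prove three lemmas about a unital ring $R$. All modules are finitely generated and projective. A map between such modules need not have a projective kernel or cokernel, so we work with the following approximations.

\begin{definition}
A \textit{pivot} of $f\colon P\to Q$ is a map $r\colon Q\to P$ with $rfr=r$. Its \textit{size} is the module $\im r$, and its \textit{defect} is the pair of modules
$$(X,Y):=(P/\im r,\ \ker r).$$
\end{definition}

The maps $rf$ and $fr$ are idempotent, with $\im(rf)=\im r$ and $\ker(fr)=\ker r$. Hence $X\cong\im(1-rf)$ and $Y=\im(1-fr)$. Moreover, $f$ takes the direct summand $\im r$ of $P$ isomorphically onto a complement of $Y$ in $Q$.

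\begin{lemma}\label{lem:Kernel}
Suppose that $(f,g)\colon P\oplus T\to Q$ is surjective with kernel $Z$. If $f$ has a pivot with defect $(X,Y)$, then $X\oplus T\cong Y\oplus Z$.
\end{lemma}

\begin{proof}
Let $I$ be the size of the pivot. Since $(f,g)$ is injective on $I$, the induced surjection $(P/I)\oplus T\to Q/f(I)$ has kernel isomorphic to $Z$. It splits, because $Q/f(I)\cong Y$ is projective.
\end{proof}

The next lemma is a version of Jacobi's relation between a block of an invertible matrix and the complementary block of its inverse.

\begin{lemma}\label{lem:Jacobi}
Let $R$ be an exchange ring, let $P$ and $Q$ be direct summands of a module $W$, and consider the natural maps
$$g\colon P\to W/Q\andspace h\colon Q\to W/P.$$
If $g$ has a pivot of size $T$, then $h$ has a pivot whose defect $(X,Y)$ satisfies
$$P\cong X\oplus T\oplus D\andspace W/Q\cong Y\oplus T\oplus D$$
for some module $D$.
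\end{lemma}

\begin{proof}
The summand $T$ of $P$ maps isomorphically onto a direct summand of $W/Q$, so $W=T\oplus Q\oplus D_1$ for some $D_1$. Apply the finite exchange property to the summand $P/T$ of $W/T\cong Q\oplus D_1$. We obtain decompositions $Q=Q'\oplus X$ and $D_1=Y\oplus D$ such that
$$W=P\oplus Q'\oplus Y.$$
Comparing with $W=T\oplus Q'\oplus X\oplus Y\oplus D$ gives the two stated isomorphisms. Finally, the projection $W/P\cong Q'\oplus Y\to Q'\subset Q$ is a pivot of $h$ with defect $(X,Y)$.
\end{proof}

We let $R((\pi))$ denote the ring of formal Laurent series in a central variable $\pi$, and we write $P((\pi)):=P\otimes_RR((\pi))$. Maps $P((\pi))\to Q((\pi))$ are then Laurent series with coefficients in $\Hom_R(P,Q)$.

\begin{lemma}\label{lem:Laurent}
If $R$ is weakly semihereditary and $P((\pi))\cong Q((\pi))$, then $P\cong Q$.
\end{lemma}

\begin{proof}
After scaling, there is an isomorphism $\varphi\colon P((\pi))\to Q((\pi))$ and some $n\ge0$ such that both $\varphi$ and $\psi:=\pi^n\varphi^{-1}$ are power series. We use induction on $n$. If $n=0$, then the constant terms $\varphi_0$ and $\psi_0$ are mutually inverse.

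If $n>0$, then $\varphi_0\psi_0=0$, so there is an idempotent $e\in\End(P)$ with $\varphi_0e=0$ and $(1-e)\psi_0=0$. It follows that
$$\varphi':=\varphi\big(\pi^{-1}e+(1-e)\big)\andspace\psi':=\big(e+\pi^{-1}(1-e)\big)\psi$$
are power series. Since $\varphi'$ is invertible and $\psi'=\pi^{n-1}(\varphi')^{-1}$, the induction hypothesis applies.
\end{proof}

\section{The exchange property and separativity}\label{sect:Main}

We now fix an admissible $k$-algebra $R$. Using (H2), we identify all the monoids $\V(R_L)$ with $M:=\V(R)$.

If an endomorphism has a pivot of size $I$ and defect $(X,Y)$, then $[X]+[I]=[Y]+[I]$ for trivial reasons. The following proposition is the central step of the proof. It shows that $I$ may be replaced by the size of one fixed pivot, even after a change of the parameter on which the endomorphism depends.

\begin{proposition}\label{prop:Absorb}
Let $K$ be an extension of $k$ such that $R_K$ is an exchange ring. Let $s,s',t\in K$, and suppose that $t$ is transcendental over $k(s)$ and that $s\mapsto s'$ defines a $k$-isomorphism $k(s)\to k(s')$. Let $C$ be a finitely generated projective $R$-module, and let $f(x)\in\End_R(C)[x]$ be a polynomial.

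Then the endomorphism $f(s)$ of $C\otimes_kK$ has a pivot of size $T$ such that
$$[X]+[T]=[Y]+[T]$$
for the defect $(X,Y)$ of every pivot of $f(s')$ over $R_K$.
\end{proposition}

\begin{proof}
Apply the exchange property to $t^{-1}f(s)$. This gives endomorphisms $r_0,r_1$ and an idempotent endomorphism $e$ of $C\otimes_kK$ with
$$e=f(s)r_0\andspace1-e=(f(s)-t)r_1 .$$
Then $r_0e$ is a pivot of $f(s)$, and its size is isomorphic to $T:=\im e$.

Choose a finitely generated extension $k_1\subset K$ of $k(s,t)$ over which $e$, $r_0$ and $r_1$ are defined, and regard $T$ as an $R_{k_1}$-module. The second equation shows that
\begin{equation}\label{eq:Epi}
(f(s)-t,\ \textup{incl})\colon(C\otimes_kk_1)\oplus T\to C\otimes_kk_1
\end{equation}
is a split surjection. Let $Z$ be its kernel. By (H2), there are $R$-modules $T_0$ and $Z_0$ with $T\cong T_0\otimes_kk_1$ and $Z\cong Z_0\otimes_kk_1$.

We will expand \eqref{eq:Epi} at $t=0$ and at $t=\infty$. Let $t,y_1,\ldots,y_m$ be a transcendence basis of $k_1$ over $k(s)$. Let $L\supset K$ be an algebraically closed field containing elements $z_1,\ldots,z_m$ that are algebraically independent over $K$. For either choice of sign, the assignments
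$$s\mapsto s',\qquad t\mapsto\tau^{\pm1},\qquad y_j\mapsto z_j$$
define a $k$-embedding of $k(s,t,y_1,\ldots,y_m)$ into $L((\tau))$. It extends to an embedding of $k_1$ into a finite extension of $L((\tau))$. That extension is complete for a discrete valuation and has residue field $L$. It is therefore a field $L((\pi))$, with $\tau\in\pi L[[\pi]]$ \cite[Chapter II]{Serre}. We thus obtain two ring homomorphisms
$$\chi_\pm\colon R_{k_1}\to R_L((\pi)),$$
both of which restrict to the inclusion on $R$. Under base change along either of them, $T$ and $Z$ become the modules extended from $T_0$ and $Z_0$, and \eqref{eq:Epi} remains a split surjection with kernel $Z$.

Along $\chi_-$, the map $f(s)-t$ becomes
$$f(s')-\tau^{-1}=-\tau^{-1}(1-\tau f(s')),$$
which is invertible. Its inverse is a pivot with defect $(0,0)$. Lemmas~\ref{lem:Kernel} and~\ref{lem:Laurent}, the latter of which applies by (H1), now give $[Z_0]=[T_0]$ in $M$.

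Along $\chi_+$, the map $f(s)-t$ becomes $f(s')-\tau$. Let $r$ be any pivot of $f(s')$ over $R_K$, with defect $(X,Y)$, and extend scalars to $L$. The power series
$$r':=(1-\tau r)^{-1}r=r(1-\tau r)^{-1}$$
satisfies
$$r'(f(s')-\tau)r'=(1-\tau r)^{-1}(r-\tau r^2)(1-\tau r)^{-1}=r' .$$
So $r'$ is a pivot of $f(s')-\tau$. Over $R_L((\pi))$ it has the same image and kernel as $r$, and its defect is therefore extended from $(X,Y)$. The same two lemmas give $[X]+[T_0]=[Y]+[Z_0]$ in $M$. Since $[Z_0]=[T_0]=[T]$, the proof is complete.
\end{proof}

It remains to find an endomorphism for which this absorption yields cancellation. The involution enters only at this point.

\begin{theorem}\label{thm:Abstract}
Let $R$ be an admissible $k$-algebra. Let $K$ be an extension of $k$ which either has transcendence degree at least two, or has transcendence degree one and contains a square root of $-1$. If $R_K$ is an exchange ring, then it is separative.
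\end{theorem}

\begin{proof}
In the first case, let $s,t\in K$ be algebraically independent over $k$. In the second case, let $s^2=-1$ and let $t$ be transcendental. Put $s':=-1/s$. In either case, $s$, $s'$ and $t$ satisfy the hypotheses of Proposition~\ref{prop:Absorb}.

By Lemma~\ref{lem:Criterion}, it suffices to show that $a+2c=b+2c$ implies $a+c=b+c$ in $M$. Represent $a$, $b$ and $c$ by modules $A$, $B$ and $C$ given by idempotents in $\mathcal{D}$. By (H3), there is an isomorphism
$$u\colon A\oplus C^2\to B\oplus C^2\quad\text{with}\quad u^{-1}=u^\top,$$
defined over $R$. Let $w\colon C^2\to C^2$ be its corner, so that $w^\top$ is the corresponding corner of $u^{-1}$. For a scalar $x$, define $\iota_x\colon C\to C^2$ by $\iota_x(\xi):=(\xi,x\xi)$, and put
$$f(x):=\iota_x^\top w\,\iota_x .$$
This is a quadratic polynomial in $x$ with coefficients in $\End_R(C)$.

From now on, we work over $R_K$ and keep the same names for the modules. The map $\iota_x^\top(\xi,\eta)=\xi+x\eta$ is surjective, and $ss'=-1$ implies that
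\begin{equation}\label{eq:Perp}
\ker\iota_s^\top=\im\iota_{s'}\andspace\ker\iota_{s'}^\top=\im\iota_s .
\end{equation}
Consider $W:=A\oplus C^2$ with its direct summands
$$P:=A\oplus\im\iota_s\cong A\oplus C\andspace Q:=u^{-1}(0\oplus\im\iota_{s'})\cong C.$$
By \eqref{eq:Perp}, the map $(1_B\oplus\iota_s^\top)u$ identifies $W/Q$ with $B\oplus C$, and the map $(0,\iota_{s'}^\top)$ identifies $W/P$ with $C$. The natural maps of Lemma~\ref{lem:Jacobi} then become
$$g=(1_B\oplus\iota_s^\top)\,u\,(1_A\oplus\iota_s)\colon A\oplus C\to B\oplus C$$
and
$$h=\iota_{s'}^\top w^\top\iota_{s'}=f(s')^\top\colon C\to C .$$

Let $r$ be the pivot of $f(s)$ provided by Proposition~\ref{prop:Absorb}, and let $T$ be its size. The corner $C\to C$ of $g$ is $f(s)$, so $0\oplus r\colon B\oplus C\to A\oplus C$ is a pivot of $g$ of size $T$. By Lemma~\ref{lem:Jacobi}, there is a pivot $q$ of $h$ whose defect $(X,Y)$ satisfies
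\begin{equation}\label{eq:Final}
a+c=[X]+[T]+[D]\andspace b+c=[Y]+[T]+[D]
\end{equation}
for some module $D$.

Transposing $qhq=q$, we see that $q^\top$ is a pivot of $f(s')$. Its defect is given by the idempotents
$$1-q^\top f(s')=(1-hq)^\top\andspace1-f(s')q^\top=(1-qh)^\top .$$
Transposition induces an automorphism of $\V(R_K)$. By (H2) and (H3), every class is represented by a symmetric idempotent, so this automorphism is the identity. The defect of $q^\top$ thus has classes $([Y],[X])$, and Proposition~\ref{prop:Absorb} gives $[Y]+[T]=[X]+[T]$. Together with \eqref{eq:Final}, this proves $a+c=b+c$.
\end{proof}

We can now return to crossed products.

\begin{theorem}\label{thm:Main}
Let $\theta$ be a semi-saturated partial action of a free group $\F$ on a totally disconnected, locally compact Hausdorff space $\Omega$. Let $K$ be a field which either has transcendence degree at least two over its prime field, or has transcendence degree one and contains a square root of $-1$. If $C_K(\Omega)\rtimes\F$ is an exchange ring, then
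$$\V(C_K(\Omega)\rtimes\F)\cong S(\theta)$$
is separative.
\end{theorem}

\begin{proof}
The isomorphism is part of Proposition~\ref{prop:Admissible}. Suppose that $2a=a+b=2b$ in $S(\theta)$, and choose a compact open set $U$ such that $a,b\le n[U]$ for some $n$. Let $k$ be the prime field of $K$. The algebra $R:=1_UA_k1_U$ is admissible by Proposition~\ref{prop:Admissible}, and $R_K=1_UA_K1_U$ is an exchange ring. Since $a$ and $b$ lie in the submonoid $\V(R_K)$, Theorem~\ref{thm:Abstract} gives $a=b$.
\end{proof}

In particular, the theorem applies to every uncountable field. The question at the end of \cite{Lolk} is therefore answered in the negative over such fields.

\begin{corollary}
Let $K$ be as in Theorem~\ref{thm:Main}, let $(E,C)$ be a finitely separated graph, and let $\Omega\subset\Omega(E,C)$ be a closed invariant subspace, of finite or infinite type. If $\V(C_K(\Omega)\rtimes\F)$ is not separative, then $C_K(\Omega)\rtimes\F$ is not an exchange ring. \qed
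\end{corollary}

The structure theory of separative exchange rings now becomes available for all these algebras.

\begin{corollary}
In the situation of Theorem~\ref{thm:Main}, suppose that $\Omega$ is compact and that $A:=C_K(\Omega)\rtimes\F$ is an exchange ring. Then the following hold.
\begin{enumerate}
\item[\textup{(1)}] The stable rank of $A$ is $1$, $2$ or $\infty$.
\item[\textup{(2)}] If $A$ is simple, then it has stable rank one or is purely infinite.
\item[\textup{(3)}] The natural map $\textup{GL}_1(A)\to K_1(A)$ is surjective.
\end{enumerate}
\end{corollary}

\begin{proof}
These statements hold for every separative unital exchange ring; see \cite[Section 3]{AGOP} for (1) and (2), and \cite{AGOR} for (3).
\end{proof}

Two parts of Lolk's question lie outside our argument. Proposition~\ref{prop:Absorb} needs a transcendental scalar, so we do not know whether Theorem~\ref{thm:Main} holds over finite fields or number fields. Our proof also gives no information about an action for which $C(\Omega)\rtimes_r\F$ has real rank zero while the algebraic crossed product fails to be an exchange ring. Any non-separative example over $\mathbb{C}$ along the lines proposed in \cite{Lolk} would have to be of this last kind.

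\end{document}
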